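# Surface Coverage for Reversible Dissociative Adsorption of $k$-mers on Finite Lattices of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** When molecules dissociate onto $k$ sites and desorb by recombination, an initially empty surface reaches only some of its configurations. For dimers on a ring, this causes a known odd-even effect in the equilibrium coverage. We determine the coverage for straight $k$-mers of every length, in every dimension, with periodic or free boundaries. In dimension $d\ge2$, we prove that finitely many sublattice counts decide accessibility for all but an exponentially small fraction of configurations. The coverage of $N$ sites is then $\theta_L+r(\theta_L-\frac12)/N+O(N^{-2})$, where $\theta_L$ is the Langmuir value. On a periodic hypercubic lattice with sides $L_i$, the coefficient is $r=\prod_i(\gcd(k,L_i)-1)$, and the correction is exponentially small when $r=0$. The method also covers triangular lattices and heteronuclear dimers. On linear lattices we obtain exact formulas for all $k$ and $N$, together with the $1/N$ correction to a limiting isotherm that is not Langmuir's when $k\ge3$. On a strip, the Langmuir isotherm is recovered exactly when the width reaches $k$.

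## I. Introduction

The Langmuir model treats the sites of a surface as independent at equilibrium. For dissociative adsorption without surface diffusion, this assumption needs justification. Atoms arrive and leave in groups, so the dynamics has conservation laws, and the steady state retains a memory of the initial state.

Barma, Grynberg, and Stinchcombe [1,2] identified sublattice conservation laws for the deposition and evaporation of $k$-mers. Liu and Evans [3] used such laws to study correlations in dimer adsorption. Mercado *et al.* [4] computed the equilibrium coverage for dimers on an initially empty ring of $N$ sites. They observed that it approaches the Langmuir value like $1/N$ for even $N$ and exponentially for odd $N$. They proposed two-dimensional lattices, non-periodic systems, and heteronuclear molecules as further problems.

Their calculation needs a description of the accessible configurations, which is much harder for larger molecules. On a line with $k\ge3$, Dhar and Barma [5,6] found that an entire "irreducible string" is conserved, so there are exponentially many classes of configurations. The sizes of these classes can be computed by generating functions [5,7,8]. The model has also been studied in higher dimensions [9], where frozen configurations persist. To our knowledge, it has not been determined whether further conservation laws affect typical configurations there, or whether an initially empty surface obeys the Langmuir isotherm.

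In this paper, we show that for $d\ge2$ the sublattice laws are complete outside an exponentially small set. In the terminology of Ref. [10], the state space is only weakly fragmented. We deduce the equilibrium coverage and the site correlations, including their leading finite-size terms. The proof uses a mobile cluster of vacancies, an idea from kinetically constrained lattice gases [11,12]. The additional ingredient is a reaction sequence in which a transverse molecule carries an atom past the other atoms of its row, which destroys the irreducible string.

Section II defines the models. Section III contains the main results, for $d\ge2$. Section IV treats linear lattices, Section V adds surface diffusion, and Section VI concludes. Two asymptotic calculations are given in the appendices.

## II. System

The surface is a box $\Lambda$ of $N=L_1\cdots L_d$ sites, with $L_1\ge\dots\ge L_d\ge k\ge2$. Each direction is either periodic or free, and $e_i$ is the unit vector along axis $i$. A *placement* is a set of $k$ consecutive sites along an axis. In the homonuclear model, each placement supports the reaction

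$$\varnothing^k+\mathrm X_k(\mathrm g)\rightleftharpoons \mathrm X^k .\tag{1}$$

In the heteronuclear model, $k=2$ and each placement supports

$$\varnothing\varnothing+\mathrm{AB}(\mathrm g)\rightleftharpoons\mathrm{AB},\qquad \varnothing\varnothing+\mathrm{AB}(\mathrm g)\rightleftharpoons\mathrm{BA}.\tag{2}$$

Every adsorption has rate $r_a>0$ and every desorption has rate $r_d>0$. Atoms that desorb together need not have arrived together. We write $K=r_d/r_a$ (called $k$ in Ref. [4]) and let $q\in\{1,2\}$ be the number of species.

For $d\ge2$, any further sets of $k$ sites may be added as placements. For example, adding segments along $e_1+e_2$ gives the triangular lattice. If none are added, we call the lattice hypercubic.

The lattice is initially empty. The equilibrium coverage $\bar\theta_N$ is the long-time limit of the mean fraction of occupied sites.

To obtain the Langmuir isotherm, let $\mu$ be the distribution in which sites are independent, each being empty with probability $1-\theta_L$ and holding each species with probability $\theta_L/q$. Detailed balance holds when $r_a(1-\theta_L)^k=r_d(\theta_L/q)^k$, that is,

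$$\theta_L=\frac{q}{q+K^{1/k}}.\tag{3}$$

Throughout, $c,C>0$ and the constants in $O(\cdot)$ depend only on $k$, $d$, and $K$. In particular, all estimates are uniform in the shape of the box.

## III. Finite-Size Effects: Two and More Dimensions

### A. Accessible Configurations

Set

$$g_i=\begin{cases}\gcd(k,L_i)&\text{if direction $i$ is periodic},\\ k&\text{if direction $i$ is free}.\end{cases}$$

Two sites belong to the same *sublattice* if their $i$th coordinates agree modulo $g_i$ for every $i$. There are at most $k^d$ sublattices, and each sublattice $\beta$ has $N_\beta\ge N/(2k)^d$ sites.

The *count vector* $n(\eta)$ of a configuration $\eta$ lists the number of atoms of each species on each sublattice. An adsorption adds one of the vectors $v_1,\dots,v_J$ to it. These have nonnegative integer entries with sum $k$, so $J$ is bounded in terms of $k$ and $d$. Let $\mathcal M$ be the set of their integer linear combinations. Then $n(\eta)$ modulo $\mathcal M$ is conserved.

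A *block* is a $3k\times k\times\dots\times k$ box with its long side along axis 1. It may wrap around periodic directions. Given $R$, call a configuration *regular* if

1. some block is empty, and
2. each sublattice contains at least $R$ vacancies and at least $R$ atoms of each species.

**Result 1.** *Let $d\ge2$. There are $R$ and $N_0$, depending only on $k$ and $d$, such that the following holds for $N\ge N_0$. Two regular configurations $\eta,\eta'$ are accessible from each other if and only if $n(\eta)-n(\eta')\in\mathcal M$. A regular configuration $\eta$ is accessible from the empty lattice if and only if $n(\eta)\in\mathcal M$.*

Necessity is the conservation law. We prove sufficiency in five steps. Since $L_1\ge N^{1/d}$, we may take $L_1$ as large as needed. A *row* is a line parallel to axis 1, and the *range* of a block is its set of first coordinates. For large $L_1$, any $k$ given first coordinates lie outside the range of some block.

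*Step 1: moving an empty block.* An atom can jump over $k$ vacancies along an axis:

$$\mathrm X\varnothing^k\to\mathrm X^{k+1}\to\varnothing^k\mathrm X,\qquad \mathrm A\varnothing\varnothing\to\mathrm{ABA}\to\varnothing\varnothing\mathrm A,\tag{4}$$

and likewise for B. Hence a run of vacancies whose length is a multiple of $k$ can slide by one site along its line. The content of the site in front of it jumps to its rear.

Doing this in every line of an empty block $D$ moves the block to an adjacent position $D'$, along any axis. The other sites are rearranged by a bijection $\tau:\Lambda\setminus D\to\Lambda\setminus D'$ that does not depend on the configuration. This bijection preserves sublattices and moves only the face in front of $D$. By repetition, the block can reach any position.

For $x,y\notin D$, write $x\approx_D y$ if the contents of $x$ and $y$ can be exchanged, with no other net change, in every configuration that is empty on $D$. This is an equivalence relation, because $(x\,z)=(x\,y)(y\,z)(x\,y)$. Since all moves are reversible,

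$$x\approx_D y\iff\tau x\approx_{D'}\tau y.\tag{5}$$

Steps 2–4 show that $x\approx_D y$ whenever $x$ and $y$ belong to the same sublattice.

*Step 2: a row that meets the block.* Let $\lambda$ be such a row. List the sites of $\lambda\setminus D$ in order as $t_1,t_2,\dots$, cyclically if the row is periodic. We claim that $t_a\approx_D t_{a+k}$.

Sliding the block along axis 1 preserves this order. By Eq. (5), we may therefore assume that the block begins immediately after $t_{a+k}$. Then $t_a=x$ and $t_{a+k}=x+ke_1$ for some $x$, and the site $x+2ke_1$ lies in the block and is empty.

Call *helper rows* the $k-1$ rows through $D$ that differ from $\lambda$ only in the second coordinate. Slide the vacant run of each helper row back by $k+1$ sites. The helper rows are now empty at all first coordinates from $x_1$ to $x_1+2k$.

Let $u$ and $w$ be two of the sites $x,\ x+ke_1,\ x+2ke_1$, with $u$ occupied and $w$ empty. The atom at $u$ can be transferred to $w$ as follows.

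1. Adsorb a molecule along axis 2 that covers $w$ and the helper rows, with the same species at $w$ as at $u$.
2. Use Eq. (4) to move each of its other $k-1$ atoms along its helper row, from first coordinate $w_1$ to $u_1$.
3. Desorb the molecule that has now formed through $u$.

This leaves the helper rows as they were, and it does not depend on what lies between $u$ and $w$ in $\lambda$. Perform the three transfers

$$x\to x+2ke_1,\qquad x+ke_1\to x,\qquad x+2ke_1\to x+ke_1,$$

omitting any whose starting site is empty. They exchange the contents of $t_a$ and $t_{a+k}$. Sliding the helper runs forward again proves the claim.

For a free row, steps of size $k$ connect all indices with the same residue modulo $k$. For a periodic row, they connect all indices with the same residue modulo $\gcd(k,L_1-3k)=g_1$. In both cases, any two sites of $\lambda\setminus D$ in the same sublattice are equivalent.

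*Step 3: any row.* Let $x,y$ belong to the same sublattice and to a row $\lambda$ that does not meet $D$. Slide the block along axis 1 until its range avoids $x_1$ and $y_1$. This moves no site of $\lambda$. Next, move the block along the other axes until it meets $\lambda$. This moves only sites whose first coordinate is in its range, so $x$ and $y$ stay fixed. Step 2 and Eq. (5) give $x\approx_D y$.

*Step 4: different rows.* Consider distinct rows $\lambda$ and $\lambda'=\lambda+ke_j$ with $j\ge2$. Choose $x\in\lambda$ and $y\in\lambda'$ in the same sublattice, with first coordinates outside the range of the block. Moving the block transversally fixes $x$ and $y$. We may thus assume that it meets the rows $\lambda,\dots,\lambda+(k-1)e_j$, so that $\lambda'$ is directly in front of it.

Choose $y'\in\lambda'$ in the sublattice of $y$, with first coordinate inside the range. Step 3 gives $y\approx_D y'$. Now move the block to $D'=D+e_j$. This fixes $x$ and sends $y'$ to $y'-ke_j\in\lambda$. Step 3 gives $x\approx_{D'}y'-ke_j$, so $x\approx_D y'$ by Eq. (5). Hence $x\approx_D y$.

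Steps of the form $\pm ke_j$ connect all rows that meet a given sublattice. Together with Steps 2 and 3, this allows every sublattice-preserving permutation of $\Lambda\setminus D$. Since empty blocks can be moved to a common position, we conclude:

$$\text{configurations with an empty block and equal count vectors are mutually accessible.}\tag{6}$$

*Step 5: changing the counts.* Call an integer vector $n$ *admissible* if its entries are nonnegative and it leaves at least $R_0=3k^d+k$ vacancies on each sublattice. By statement (6), it identifies a single class of configurations, namely the class containing those with counts $n$ and an empty block.

Suppose that $n$ and $n+v_j$ are admissible. Take a placement $S$ that realizes $v_j$ and a block $D$ disjoint from $S$. Some configuration with counts $n$ is empty on $D\cup S$. Adsorbing on $S$ shows that $n$ and $n+v_j$ identify the same class.

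Choose $R\ge R_0+kJ$. Let $n$ and $n'=n+\sum_j a_jv_j$, with integer $a_j$, both satisfy the second regularity condition. Follow the vectors

$$n+\sum_j\lfloor ta_j\rfloor v_j,\qquad 0\le t\le1,$$

making simultaneous jumps one at a time. Each vector is within $\ell^1$ distance $kJ$ of the segment from $n$ to $n'$, so each is admissible. This proves the first assertion of Result 1. (Connectivity of lattice walks far from the boundary is a standard idea; see Ref. [13].)

Finally, start from $n=0$ and add each $v_j$ exactly $R$ times. For large $N$, all intermediate vectors are admissible. The last one satisfies the second regularity condition, because each species can be adsorbed on each sublattice. The first assertion then gives the second. ∎

### B. Continuous-Time Markov Chain Description

Let $\mathcal A$ be the set of configurations accessible from the empty lattice. The chain on $\mathcal A$ is finite, irreducible, and in detailed balance with $\mu$. Its equilibrium distribution is therefore $\mu(\,\cdot\mid\mathcal A)$.

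The lattice contains at least $cN$ disjoint blocks, which are independently empty under $\mu$. Each sublattice also has at least $cN$ sites. Hence

$$\mu(\eta\text{ is not regular})\le Ce^{-cN}.\tag{7}$$

For $K=q^k\,(1/q)^k=1$, Eq. (3) makes $\mu$ uniform. Thus all but an exponentially small fraction of configurations lie in at most $(N+1)^{qk^d}$ classes.

Put $\mathcal N=\{\eta:n(\eta)\in\mathcal M\}$. By Result 1, $\mathcal A\subset\mathcal N$ and the difference contains no regular configuration. Appendix A shows that $\mu(\mathcal N)\ge cN^{-C}$. In total variation distance, it follows that

$$\big\|\mu(\,\cdot\mid\mathcal A)-\mu(\,\cdot\mid\mathcal N)\big\|=\frac{\mu(\mathcal N\setminus\mathcal A)}{\mu(\mathcal N)}\le Ce^{-cN}.\tag{8}$$

The error in Eq. (8) cannot in general be smaller than exponential. Take $k\ge3$ and a periodic hypercubic lattice whose sides are multiples of $2k$. Define $\epsilon(j)=(-1)^j$ for $0\le j<k$, and extend it by $\epsilon(j+k)=-\epsilon(j)$. Occupy the sites with $\prod_i\epsilon(x_i)=1$.

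No run along an axis is longer than two, so this configuration is frozen and lies outside $\mathcal A$. Every sublattice is half filled, so its count vector is a multiple of that of a filled cube of side $k$. It therefore lies in $\mathcal N$, and its probability is at least $e^{-CN}$.

### C. Equilibrium Surface Coverage

#### 1. Analytic Formulas

Let $\Phi$ be the space of real functions on $\Lambda$ whose sum over every placement is zero, and let $r=\dim\Phi$. Each $\varphi\in\Phi$ gives a conserved quantity $\sum_x\varphi_xZ_x$, where $Z_x\in\{0,1\}$ is the occupancy of site $x$.

**Result 2.** *Let $d\ge2$. For homonuclear $k$-mers,*

$$\bar\theta_N=\theta_L+\frac{r\,(\theta_L-\frac12)}{N}+O(N^{-2}),\tag{9}$$

*and $\bar\theta_N=\theta_L+O(e^{-cN})$ if $r=0$. For heteronuclear dimers,*

$$\bar\theta_N=\theta_L+\frac{r\,(\theta_L-\frac12)-\frac12(1-\theta_L)}{N}+O(N^{-2}).\tag{10}$$

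*On a hypercubic lattice,*

$$r=\prod_{i=1}^d(g_i-1).\tag{11}$$

In the homonuclear model, Eq. (8) also gives a formula valid to all orders in $1/N$:

$$\bar\theta_N=\frac1N\,\frac{\sum_{n\in\mathcal M}|n|\,K^{-|n|/k}\prod_\beta\binom{N_\beta}{n_\beta}}{\sum_{n\in\mathcal M}K^{-|n|/k}\prod_\beta\binom{N_\beta}{n_\beta}}+O(e^{-cN}).\tag{12}$$

Here $|n|=\sum_\beta n_\beta$, and the sums run over $0\le n_\beta\le N_\beta$. For dimers on a ring, the quotient in Eq. (12) is the exact formula of Ref. [4].

#### 2. Derivation

By Eq. (8), it suffices to compute averages under $\mu(\,\cdot\mid\mathcal N)$. Appendix A does this and obtains Eqs. (9) and (10). The $1/N$ terms are ensemble corrections of the kind studied by Lebowitz, Percus, and Verlet [14]. Result 1 identifies the ensemble to which they apply.

To find $r$, compare two placements shifted by one site along axis $i$. This gives $\varphi_{x+ke_i}=\varphi_x$, so every $\varphi\in\Phi$ is constant on sublattices. A placement along axis $i$ covers each residue modulo $g_i$ exactly $k/g_i$ times. On a hypercubic lattice, $\Phi$ is therefore the tensor product, over $i$, of the spaces of zero-sum functions on $\mathbb Z/g_i\mathbb Z$. This proves Eq. (11).

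#### 3. Finite System-Size Effect

The odd-even effect is the simplest case of Eq. (11). For trimers on a periodic square lattice, $r=4$ if both sides are multiples of 3, and otherwise the correction is exponentially small. For tetramers, $r$ can be $0$, $1$, $3$, or $9$. With free boundaries, $r=(k-1)^d$ for all side lengths, so the leading correction does not oscillate with size.

On a periodic triangular lattice with both sides divisible by $k$, the complexification of $\Phi$ is spanned by the functions $\omega_1^{x_1}\omega_2^{x_2}$. Here $\omega_1,\omega_2$ are $k$th roots of unity with $\omega_1,\omega_2,\omega_1\omega_2\ne1$. Hence $r=(k-1)(k-2)$.

Heteronuclear dimers have a $1/N$ correction even when $r=0$. The extra term in Eq. (10) arises because the numbers of A and B atoms are always equal.

The calculation in Appendix A does not use $d\ge2$, and $\mathcal A=\mathcal N$ for homonuclear dimers on a ring [4]. It therefore also proves the two convergence rates observed in Ref. [4], with coefficient $\theta_L-\frac12$ for even $N$.

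### D. Correlations between Neighboring Sites

Let $P$ be the matrix of the orthogonal projection of $\mathbb R^\Lambda$ onto $\Phi$. For distinct sites in either model, Appendix A gives the correlation coefficient of $Z_x$ and $Z_y$ as

$$\bar\rho_N(x,y)=-P(x,y)+O(N^{-2}).\tag{13}$$

On a periodic hypercubic lattice, the tensor product structure gives

$$P(x,y)=\frac1N\prod_{i=1}^d\Big(g_i\,\mathbf 1[x_i\equiv y_i \bmod g_i]-1\Big).$$

Neighbors along an axis $i$ with $g_i>1$ thus have correlation $N^{-1}\prod_{j\ne i}(g_j-1)+O(N^{-2})$. The leading term is independent of $K$.

## IV. Finite-Size Effects: Linear Lattices

We now consider the homonuclear model on a ring or a free chain. Write $\kappa=k-1$ and $N=km+s$ with $0\le s<k$. We distinguish two cases:

- **Case I:** a chain, or a ring with $s=0$.
- **Case II:** a ring with $s\ne0$.

The irreducible string and the generating-function method come from Refs. [5–7], and the limiting isotherm is implicit in that method. What we add is an explicit count by number of atoms, including Case II, and the finite-size terms.

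### A. Accessible Configurations

Let $\Gamma=\langle\mathsf o,\mathsf x\mid\mathsf o^k=\mathsf x^k=1\rangle$. Read a configuration as a word, with $\mathsf o$ for a vacancy and $\mathsf x$ for an atom, and let $\gamma\in\Gamma$ be its product. We use two standard facts about free products [15]. A reduced word with at least two syllables lies in neither factor, and it has infinite order if it is cyclically reduced. Also, $w\langle\mathsf o\rangle w^{-1}$ meets $\langle\mathsf o\rangle$ nontrivially only if $w\in\langle\mathsf o\rangle$.

A configuration is accessible on a chain if and only if $\gamma=\mathsf o^s$. It is accessible on a ring if and only if $\gamma$ is conjugate to $\mathsf o^s$. For $s=0$ the two conditions coincide.

Necessity holds because a reaction replaces $\mathsf o^k$ by $\mathsf x^k$ or the reverse, and rotating the ring conjugates $\gamma$. For sufficiency, use induction on the length. The number of atoms is divisible by $k$, so a word of length less than $k$ contains no atom. A longer word contains a run of $k$ equal letters, read cyclically on a ring, by the first fact above. Make this run vacant. The word obtained by deleting the run can be emptied, by induction. Each reaction used can be reproduced in the original word after sliding the vacant run out of the way with Eq. (4).

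### B. Equilibrium Surface Coverage

#### 1. Analytic Formulas

Let $\tilde n_l$ be the number of accessible configurations with $kl$ atoms. Detailed balance gives

$$\bar\theta_N=\frac kN\,\frac{\sum_{l=0}^m l\,\tilde n_lK^{-l}}{\sum_{l=0}^m\tilde n_lK^{-l}}.\tag{14}$$

**Result 3.** *For all $N\ge k\ge2$, we have $\tilde n_0=1$ and*

$$\tilde n_l=\sum_{i=0}^{m-l}\frac{w_i}{\alpha_i}\binom{\alpha_i+l-1}{l}\binom{\kappa l+i-1}{i},\qquad 1\le l\le m.\tag{15}$$

*In Case I, $\alpha_i=N+1-kl-i$ and $w_i=N+1-k(l+i)$. In Case II, $\alpha_i=N-kl-i$ and $w_i=N$.*

For trimers on a ring, for example,

$$\bar\theta_6=\frac{3K+1}{K^2+6K+1},\qquad \bar\theta_7=\frac{9K+6}{K^2+21K+7}.$$

#### 2. Derivation

A word is a walk on the directed Cayley graph of $\Gamma$. This graph is a tree of $k$-cycles, with one $\mathsf o$-cycle and one $\mathsf x$-cycle through each vertex. Give weight $U$ to every $k$ letters $\mathsf o$ and weight $V$ to every $k$ letters $\mathsf x$.

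Let $G_o$ count closed walks from a vertex that use no edge of its $\mathsf x$-cycle. Let $G_x$ count those that use no edge of its $\mathsf o$-cycle. Splitting off the first circuit of the permitted cycle gives

$$G_o=1+UG_x^\kappa G_o,\qquad G_x=1+VG_o^\kappa G_x.$$

With $p_1=1-1/G_o$ and $p_2=1-1/G_x$, these become $p_1=U(1-p_2)^{-\kappa}$ and $p_2=V(1-p_1)^{-\kappa}$.

Good's inversion formula [16] states that if $p_1=U\phi_1(p)$ and $p_2=V\phi_2(p)$, with $\phi_1(0)\phi_2(0)\neq0$, then

$$[U^iV^l]\,F(p)=[p_1^ip_2^l]\;F\,\phi_1^i\phi_2^l\,\det\big(\delta_{ab}-p_a\partial_a\ln\phi_b\big).$$

Here the determinant is $1-\kappa^2p_1p_2/[(1-p_1)(1-p_2)]$. For $\nu,l\ge1$ and $\alpha=\nu+\kappa i$, the binomial series gives

$$[U^iV^l]\,G_x^\nu=\binom{\alpha+l-1}{l}\binom{\kappa l+i-1}{i}\Big(1-\kappa^2\,\frac l\alpha\,\frac{i}{\kappa l}\Big)=\frac\nu\alpha\binom{\alpha+l-1}{l}\binom{\kappa l+i-1}{i}.\tag{16}$$

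In Case I, the walk goes from $1$ to $\mathsf o^s$. It takes some number $j\ge0$ of steps on the cycle $\langle\mathsf o\rangle$, with $j\equiv s\pmod k$. Before, between, and after these steps are $j+1$ closed walks counted by $G_x$. Setting $j=N-k(l+i)$ and $\nu=j+1$ in Eq. (16), and summing over $i$, gives Eq. (15).

In Case II, repeat the word periodically to obtain a walk that is infinite in both directions. Left multiplication by $\gamma$ advances this walk by $N$ steps. By the second fact above, $\gamma$ maps exactly one $\mathsf o$-cycle to itself, and it rotates that cycle by $s$ steps. It permutes the $k$ branches attached to the cycle without fixing any, so the walk must use edges of the cycle. Mark the corresponding sites of the ring. The marking does not depend on where the ring is cut.

Cutting just before a marked site gives a word $\mathsf oW_1\mathsf oW_2\cdots\mathsf oW_j$, where each $W$ is a closed walk counted by $G_x$ and $j\equiv s\pmod k$. Conversely, every such word has product $\mathsf o^s$, and its marked letters are the $j$ displayed ones. Counting pairs of a configuration and a marked site shows that there are $(N/j)[U^iV^l]G_x^j$ configurations with $j=N-k(l+i)$ marks. Equation (16) again gives Eq. (15). ∎

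#### 3. Finite System-Size Effect

**Result 4.** *Let $k\ge3$, and put $a=1+(k-2)\theta$ and $b=1+(k-2)(1-\theta)$. Let $\theta\in(0,1)$ be the unique solution of*

$$K=\Big(\frac{1-\theta}{\theta}\Big)^k\Big(\frac ab\Big)^{k-2}.\tag{17}$$

*Then $\bar\theta_N=\theta+\Delta/N+O(N^{-3/2})$. With $\xi=(k-2)\theta(1-\theta)/\kappa$, the coefficient in the two cases is*

$$\Delta_{\rm I}=\Big(\theta-\frac12\Big)\big(3+(k-2)\xi\big)+s\,\xi\Big(\frac{ab}{\kappa+s(k-2)\theta}-1\Big),\tag{18}$$

$$\Delta_{\rm II}=\Big(\theta-\frac12\Big)\frac{ab}{\kappa}+\xi\,(b-s).\tag{19}$$

The proof is in Appendix B. The last factor in Eq. (17) makes $\theta\ne\theta_L$ whenever $K\ne1$. As $K\to\infty$, the ratio $\theta/\theta_L$ tends to $\kappa^{-(k-2)/k}$. In contrast to dimers, a correction of order $1/N$ occurs for generic $K$ in every residue class of $N$.

A long strip of the square lattice with free edges and width less than $k$ consists of independent chains, so it obeys Eq. (17). At width $k$ or more, Result 2 applies. For $k\ge3$ and $K\ne1$, the limiting coverage therefore changes to the Langmuir value exactly at width $k$.

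## V. Effect of Surface Diffusion

Suppose that atoms in the homonuclear model also hop to empty neighboring sites, at any positive symmetric rate. Hopping connects all configurations with the same number of atoms and preserves detailed balance. The accessible configurations are then those whose number of atoms is divisible by $k$. With $z=K^{-1/k}$,

$$\bar\theta_N=\frac{\sum_{\omega^k=1}\omega z(1+\omega z)^{N-1}}{\sum_{\omega^k=1}(1+\omega z)^N}=\theta_L+O(e^{-cN}).\tag{20}$$

For $k=2$ this is the formula of Ref. [4]. Comparison with Result 2 shows that switching off diffusion changes the coverage by at most $O(1/N)$ when $d\ge2$. On a line with $k\ge3$ and $K\ne1$, Result 4 shows that the change survives as $N\to\infty$.

## VI. Conclusion

We have extended the equilibrium theory of dissociative adsorption from dimers on a ring to straight $k$-mers in every dimension. For $d\ge2$, a single empty block allows all rearrangements within sublattices. The steady state is then exponentially close to a Langmuir distribution conditioned on finitely many counts. Each conserved function in $\Phi$ contributes $(\theta_L-\frac12)/N$ to the coverage. On a line with $k\ge3$, the irreducible string changes the isotherm itself.

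These results have two limitations. For $d\ge2$, we do not classify the exponentially rare irregular configurations, so the formulas are asymptotic, and we have not optimized $N_0$ or $c$. We also take the long-time limit before the large-size limit, and we do not estimate the time needed to reach equilibrium.

That time is a natural subject for further work. Another is the adsorption of molecules with no straight orientation, for which the jump in Eq. (4) may be unavailable.

## Appendix A: Averages under $\mu(\,\cdot\mid\mathcal N)$

Write $\theta=\theta_L$ and $\sigma^2=\theta(1-\theta)$. Let $H$ be the compact group of angle vectors $f$, taken modulo $2\pi$, such that $f\cdot v_j\in2\pi\mathbb Z$ for all $j$. With its normalized Haar measure, orthogonality of characters gives

$$\mathbf 1[n\in\mathcal M]=\int_He^{if\cdot n}\,df.$$

For fixed $k$ and $d$ there are only finitely many possible groups $H$, so the constants below are uniform.

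Under $\mu$, the expectation $\Psi(f)$ of $e^{if\cdot n(\eta)}$ is a product of single-site factors. A vacancy contributes phase 1, and every state has positive probability. Each factor therefore has modulus at most $\exp(-c\|f_\beta\|^2)$, where $\|f_\beta\|$ is the distance from zero of the angles on its sublattice. Since $N_\beta\ge cN$, the region $\|f\|>\delta$ contributes $O(e^{-cN})$ for any fixed $\delta>0$. The same holds when one or two occupancies are inserted in the expectation.

Near zero, $H$ coincides with the real vector space $W=\{f:f\cdot v_j=0\text{ for all }j\}$. In the homonuclear model, $W=\Phi$. If $r=0$, only $f=0$ contributes above $O(e^{-cN})$, which proves the exponential estimate in Result 2.

In the heteronuclear model, write the angles of A and B at $x$ as $\varphi_x+\psi_x$ and $\varphi_x-\psi_x$. The two orientations on a placement $\{x,y\}$ require $\varphi_x+\varphi_y=0$ and $\psi_x=\psi_y$. Thus $W$ consists of a function $\varphi\in\Phi$ and a constant $\psi$. We treat both models together by setting $\psi=0$ in the homonuclear case.

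The single-site factor is $\chi_x=1-\theta+\theta e^{i\varphi_x}\cos\psi$. Inserting $Z_x$ multiplies $\Psi$ by $h_x=\theta e^{i\varphi_x}\cos\psi/\chi_x$. Replacing $f$ by $-f$ conjugates both functions. Taylor expansion therefore gives, with real error terms,

$$\ln\chi_x=i\theta\varphi_x-\tfrac12(\sigma^2\varphi_x^2+\theta\psi^2)+iO(|f|^3)+O(|f|^4),$$

$$h_x-\theta=i\sigma^2\varphi_x-\tfrac12\sigma^2\big[(1-2\theta)\varphi_x^2+\psi^2\big]+iO(|f|^3)+O(|f|^4).$$

Remove disjoint placements from $\Lambda$ along axis 1, then along axis 2, and so on, until fewer than $k^d$ sites remain. This shows that $\sum_x\varphi_x=O(|f|)$, for any boundary conditions. Put

$$u=\sqrt N|f|,\qquad Q=\sigma^2\sum_x\varphi_x^2+N\theta\psi^2,$$

so that $cu^2\le Q\le Cu^2$. For $|f|\le\delta$ with $\delta$ small,

$$\Psi=e^{-Q/2+E+iA},\qquad A=O\big((u+u^3)/\sqrt N\big),\qquad E=O(u^4/N),\qquad |E|\le Q/4,$$

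where $A$ and $E$ are real.

Let $\Pi(u)$ denote a polynomial bound that may change from line to line. Suppose that

$$\operatorname{Re}F=F_0+O(\Pi/N),\qquad \operatorname{Im}F=O(\Pi/\sqrt N),$$

where $F_0=O(\Pi)$ is a polynomial in $f$. Then

$$\operatorname{Re}(F\Psi)=F_0e^{-Q/2}+O\big(\Pi e^{-Q/4}/N\big).$$

Taking $F=1$ shows that $\mu(\mathcal N)$ is of exact order $N^{-\dim W/2}$, as used in Eq. (8). In general, integration over $|f|\le\delta$ gives

$$\frac{\int\operatorname{Re}(F\Psi)}{\int\operatorname{Re}\Psi}=\langle F_0\rangle+O(1/N),\tag{A1}$$

where $\langle\cdot\rangle$ is the Gaussian average on $W$ with density proportional to $e^{-Q/2}$. Its second moments are $\langle\varphi_x\varphi_y\rangle=P(x,y)/\sigma^2$ and $\langle\psi^2\rangle=(q-1)/(N\theta)$. Also, $\sum_xP(x,x)=r$.

Apply Eq. (A1) to $F=\sum_x(h_x-\theta)$, for which

$$F_0=-\tfrac12\sigma^2\Big[(1-2\theta)\sum_x\varphi_x^2+N\psi^2\Big].$$

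The result is

$$N(\bar\theta_N-\theta)=r\big(\theta-\tfrac12\big)-\tfrac12(q-1)(1-\theta)+O(1/N),$$

which proves Eqs. (9) and (10).

Next, $F=h_x-\theta$ with $F_0=0$ gives $\mathbb E[Z_x]=\theta+O(1/N)$. For $x\ne y$, take $F=N(h_x-\theta)(h_y-\theta)$ and $F_0=-N\sigma^4\varphi_x\varphi_y$. This gives

$$\operatorname{Cov}[Z_x,Z_y]=-\sigma^2P(x,y)+O(N^{-2}).$$

Since $P(x,y)=O(1/N)$ and $\operatorname{Var}[Z_x]=\sigma^2+O(1/N)$, Eq. (13) follows.

## Appendix B: Derivation of Result 4

Write the summand of Eq. (15) as $w_iu_i$. We have $\alpha_{i-1}=\alpha_i+1$ and $\alpha_i>\kappa i$. For $i,l\ge1$, it follows that

$$\frac{u_{i-1}}{u_i}=\frac{(\alpha_i+l)\,i}{(\alpha_i+1)(\kappa l+i-1)}\le\frac{\kappa i+l-1}{\kappa(\kappa l+i-1)}=1-\frac{(k-2)(kl-1)}{\kappa(\kappa l+i-1)}.\tag{B1}$$

For $k\ge3$, the largest $u_i$ is therefore the last one, $u_{m-l}$.

Put $t=l/m$, $a=1+(k-2)t$, and $b=1+(k-2)(1-t)$. Since $1\le w_i\le N+1$, Stirling's formula gives $\tilde n_l=e^{mS(t)}$ up to factors polynomial in $N$, uniformly in $l$. Here

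$$S(t)=a\ln a+b\ln b-k\big[t\ln t+(1-t)\ln(1-t)\big]-\kappa\ln\kappa.$$

Using $a+b=k$ and $ab=\kappa+(k-2)^2t(1-t)$, we find

$$S'(t)=k\ln\frac{1-t}{t}+(k-2)\ln\frac ab,\qquad v(t):=-\frac1{S''(t)}=\frac{t(1-t)ab}{k\kappa}>0.$$

Thus $S(t)-t\ln K$ has a unique maximum, at the solution $\theta$ of Eq. (17). Values of $t$ outside a fixed neighborhood of $\theta$ contribute an exponentially small relative amount to Eq. (14).

Inside such a neighborhood, the ratios in Eq. (B1) are bounded by a constant less than one. The $h$th ratio, counted from the last term, equals $\varrho+O(h/m)$ with $\varrho=b/(\kappa a)$. Replacing $u_{m-l-h}$ by $u_{m-l}\varrho^h$ and summing over all $h\ge0$ therefore causes a relative error $O(1/m)$ in Eq. (15).

Let $\delta=1$ in Case I and $\delta=0$ in Case II. Then $\alpha_{m-l}=\kappa(m-l)+s+\delta$, and Stirling's formula gives

$$u_{m-l}=\frac{C}{m^2}\Big(\frac b{1-t}\Big)^{s+\delta}\frac{e^{mS(t)}}{(1-t)\sqrt{ab}}\,\big(1+O(1/m)\big).$$

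The weights are $w_{m-l-h}=N$ in Case II and $w_{m-l-h}=s+1+kh$ in Case I. The required sums are

$$\sum_{h\ge0}\varrho^h=\frac{\kappa a}{k(k-2)t},\qquad \sum_{h\ge0}(s+1+kh)\varrho^h=\frac{\kappa a}{k(k-2)t}\cdot\frac{\kappa+s(k-2)t}{(k-2)t}.$$

Consequently,

$$\tilde n_l=C_m\,\frac{F(t)}{\sqrt{v(t)}}\,e^{mS(t)}\big(1+O(1/m)\big),$$

where $C_m$ does not depend on $l$ and

$$F_{\rm II}(t)=\Big(\frac b{1-t}\Big)^s\frac{a}{\sqrt{t(1-t)}},\qquad F_{\rm I}(t)=F_{\rm II}(t)\,\frac{b\,[\kappa+s(k-2)t]}{t(1-t)}.$$

Set $t=\theta+y/\sqrt m$ and evaluate $v$, $F$, and their derivatives at $\theta$. Since $S'''=v'/v^2$, the weight $\tilde n_lK^{-l}$ is proportional to

$$e^{-y^2/2v}\Big\{1+\frac1{\sqrt m}\Big[\Big(\frac{F'}F-\frac{v'}{2v}\Big)y+\frac{v'}{6v^2}y^3\Big]\Big\}+O\Big(\frac{(1+y^6)\,e^{-cy^2}}m\Big).$$

By Poisson summation, sums of the Gaussian terms over the grid of spacing $m^{-1/2}$ agree with their integrals up to exponentially small errors. The Gaussian moments $\langle y^2\rangle=v$ and $\langle y^4\rangle=3v^2$ make the $v'$ terms cancel in the mean. Hence

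$$\mathbb E[t]=\theta+\frac{vF'}{mF}+O(m^{-3/2}).$$

Finally, $N\bar\theta_N=(N-s)\,\mathbb E[t]$, so

$$\Delta=-s\theta+\frac{\theta(1-\theta)ab}{\kappa}\,\frac{F'(\theta)}{F(\theta)}.$$

The logarithmic derivatives are

$$\frac{F_{\rm II}'}{F_{\rm II}}=\frac{s}{b(1-\theta)}+\frac{k-2}{a}+\frac{\theta-\frac12}{\theta(1-\theta)},$$

$$\frac{F_{\rm I}'}{F_{\rm I}}=\frac{F_{\rm II}'}{F_{\rm II}}-\frac{k-2}{b}+\frac{s(k-2)}{\kappa+s(k-2)\theta}+\frac{2\theta-1}{\theta(1-\theta)}.$$

Substituting them, and using $\kappa-a=(k-2)(1-\theta)$ and $b-a=(k-2)(1-2\theta)$, gives Eqs. (18) and (19). ∎
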